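# A convergent expansion for fluctuations near an absorbing barrier on arbitrary networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The voter model with speciation is studied on an arbitrary doubly stochastic network, as it approaches its absorbing state. The logarithm of the generating function of the population size is expanded in the number of interacting families, and the series is proved to converge with constants independent of the network. This justifies the van Kampen expansion to every order, with the inverse standard deviation as its small parameter. After a time that depends only on the speciation rate, the new series converges geometrically to the exact distribution, *arbitrarily close* to the barrier. A compound Poisson law at large times and a Gumbel law for the extinction time follow, with error bounds. The radius of convergence and the first-order error are sharp.

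PACS numbers: 02.50.-r, 05.10.Gg, 05.40.-a, 05.70.Ln

Populations of molecules, organisms or opinions consist of discrete units, and their numbers fluctuate. When a species can disappear but cannot return, the empty state is an absorbing barrier, and close to it the fluctuations are as large as the population itself. Real populations are also seldom well mixed. Individuals interact through a lattice or a network, so that even their total number does not obey a closed evolution equation.

The usual approach to the master equation of such systems is van Kampen's expansion [1], whose higher orders can be generated systematically [2]. For the well-mixed voter model with speciation, Di Patti *et al.* [3] observed that the Gaussian order fails near the barrier and replaced it by a different diffusion equation. Cianci, Di Patti and Fanelli [4] recovered that equation from the higher orders and found agreement with simulations at all the times examined. Their derivation is formal, and they left spatial models open. Rigorous results cover other parts of the problem. For well-mixed populations, Barbour *et al.* [5] proved a branching approximation for the final stage and a Gumbel limit for the extinction time (see also [6]). On general graphs, a Gaussian approximation is known for the stationary voter model with symmetric noise [7], which has no absorbing state. The surviving clusters of the subcritical contact process on $\mathbb Z^d$ have a Poisson limit [8], and convergent space-time expansions exist for weakly coupled systems [9]. To our knowledge, no earlier result gives the distribution through extinction on a general network, or a convergent series for it.

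This Letter has two aims. The first is to justify the higher orders used in [4], on *every* doubly stochastic network and for every initial condition, through the error bound (20). The second is to obtain near the barrier a *convergent* expansion, Eq. (21), which yields the large-time laws (24) and (25). Both rest on a single estimate, Eq. (5). Its proof uses three known devices: the exponential ansatz for quantum spin systems [10], the marking of one line of descent in a family [11], and the polymer criterion of Gruber and Kunz [12]. The new ingredient is a norm in which the ansatz can be propagated for all times, without weak coupling or bounded degrees.

Consider a set $V$ of $N$ sites, each holding an individual of the focal species $X_1$ or of some other species, denoted $X_0$. The network is a nonnegative matrix $q$ with

$$\sum_y q(x,y)=\sum_y q(y,x)=1\qquad(x\in V).\tag{1}$$

This includes periodic lattices, regular graphs and, after adding a diagonal, any undirected graph with link updating. Fix $0<\nu<1$ and put $b=1-\nu$. The reactions are

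$$X_1^x+X_0^y\xrightarrow{\,bq(x,y)\,}X_0^x+X_0^y,\qquad X_0^x+X_1^y\xrightarrow{\,bq(x,y)\,}X_1^x+X_1^y,\qquad X_1^x\xrightarrow{\ \nu\ }X_0^x .$$

Equivalently, two kinds of events $\omega$ occur as independent Poisson processes. In a *copy* $x\leftarrow y$, with $x\ne y$ and rate $c_\omega=bq(x,y)$, the target $x$ takes the state of $y$. In a *speciation*, with rate $c_\omega=\nu$, the target $x$ is set to $X_0$. Let $D_\omega$ be the set of sites involved. The events involving any given site have total rate at most 2. For $q=1/N$, the number $n$ of $X_1$ individuals jumps up at rate $bn(N-n)/N$ and down at rate $n(N-n)/N+\nu n^2/N$. This is the model of [4], with $t$ its rescaled time.

Initially $X_1$ occupies an arbitrary set $A$ of $n_0\ge1$ sites. The *family* $B_a(t)$ is the set of living descendants of $a\in A$. Families are disjoint, and $n=\sum_a|B_a|$. By (1), the size $j$ of a family $B$ jumps up at rate $bE$ and down at rate $bE+\nu j$, where $E=\sum_{x\in B,\,y\notin B}q(x,y)\le j$. Hence $d\langle j\rangle/dt=-\nu\langle j\rangle$ and $d\langle j^2\rangle/dt\le-2\nu\langle j^2\rangle+2\langle j\rangle$, so that

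$$\langle j\rangle=e^{-\nu t},\qquad \langle j^2\rangle\le(2/\nu)e^{-\nu t}.\tag{2}$$

Let $P_n(t)$ be the distribution of $n$ and $G(z)=\sum_nP_nz^n$. Define

$$m=n_0e^{-\nu t},\qquad \varepsilon=(1+t)e^{-\nu t},\qquad Z=\Big\langle\prod_{a\in A}(1+\lambda_af_a)\Big\rangle,\quad f_a=z^{|B_a(t)|}-1.\tag{3}$$

Thus $m=\langle n\rangle$, and $Z=G(z)$ when all $\lambda_a=1$. The basic estimate is the following.

*Fix $1\le r<1/b$. There are constants $c_0,C_0>0$, depending only on $\nu$ and $r$, such that for every network, every $A$, every $t\ge0$ and all complex $z,\lambda_a$ with*

$$|z|\le r,\qquad|\lambda_a|\le\Lambda,\qquad\Lambda|z-1|\,\varepsilon\le c_0,\tag{4}$$

*one has $Z\ne0$, and the branch of the logarithm that vanishes at $\lambda=0$ satisfies*

$$|\log Z|\le C_0\,m\,\Lambda|z-1|.\tag{5}$$

To prove it, we may assume $\Lambda|z-1|>0$. We first cast the master equation in a form whose logarithm can be taken. A *pattern* $p$ is a collection of disjoint nonempty subsets of $V$, called blocks, with one marked site in each. Marked sites are *heads*, the other sites of the blocks are *followers*, and $|p|$ is the number of sites covered. The formal complex sums $\Phi=\sum_p\Phi_pe_p$ form a commutative algebra under the rule that $e_pe_{p'}=e_{p\cup p'}$ if no site is covered by both patterns, and $e_pe_{p'}=0$ otherwise. The empty pattern is the unit. Let $e(B)$ be the sum of the $|B|$ one-block patterns on $B$, with $e(\emptyset)=0$, and set

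$$F(s)=\Big\langle\prod_{a\in A}\big[1+\lambda_ae(B_a(s))\big]\Big\rangle,\qquad0\le s\le t.\tag{6}$$

An event $\omega$ with target $x$ acts on $e_p$ through a linear operator $T_\omega$. If $x$ is a head, the result is zero. Otherwise $x$ is removed from its block, if it has one. For a copy $x\leftarrow y$ with $y$ covered, $x$ is then added to the block of $y$. If $y$ is a head, the result is the sum of two patterns, in which the head stays at $y$ or moves to $x$.

Each site of an updated family has exactly one parent in the old family, and that parent is never $x$. Therefore $T_\omega$ maps $\prod_ie(B_i)$, for disjoint $B_i$, to the same product over the updated families. The master equation becomes $\dot F=\sum_\omega c_\omega(T_\omega-1)F$.

Since $F-1$ is nilpotent, we can write $F=e^U$, where $U$ has no constant term and $U(0)=\sum_a\lambda_ae(\{a\})$. For a given $\omega$, let $u$ be the part of $U$ carried by patterns that meet $D_\omega$. Then $u^3=0$, because $|D_\omega|\le2$. Moreover, $T_\omega1=1$, and $T_\omega$ commutes with multiplication by any pattern that avoids $D_\omega$. It follows that $e^{-U}(T_\omega-1)e^U=e^{-u}(T_\omega-1)(u+u^2/2)$, that is,

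$$\dot U=\sum_\omega c_\omega\big[(T_\omega-1)U+R_\omega\big],\qquad R_\omega=(e^{-u}-1)(T_\omega-1)u+\tfrac12e^{-u}(T_\omega-1)u^2.\tag{7}$$

No truncation has been made.

To control (7), give a pattern the weight $W(p)=\mu^{\#\text{heads}}\zeta^{\#\text{followers}}$, with $\mu>0$ and $1\le\zeta\le1/b$. Let $W_v^\bullet$ be $W$ times the indicator that $v$ is a head, and $W_v^\circ$ be $W$ times the indicator that $v$ is a follower. The symbol $*$ stands for either $\bullet$ or $\circ$. Put

$$\|\Phi\|=\sum_p|\Phi_p|W(p),\qquad\|\Phi\|_v^*=\sum_p|\Phi_p|W_v^*(p),\qquad\rho^*=\max_v\|U\|_v^*,\qquad\rho=\rho^\bullet+\rho^\circ .$$

The first norm is submultiplicative, and $\|\Phi\Phi'\|_v^*\le\|\Phi\|_v^*\|\Phi'\|+\|\Phi\|\|\Phi'\|_v^*$. The operator $T_\omega$ multiplies $\|\cdot\|$ by at most $2\zeta$, and does the same to $\|\cdot\|_v^*$ when $v\notin D_\omega$. Also $\|u\|\le2\rho$, and every term of $R_\omega$ has degree between 2 and 4 in $u$. So there is $M=M(\nu)$ such that, whenever $\rho\le1$,

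$$\|R_\omega\|\le M\rho\|u\|,\qquad\|R_\omega\|_v^*\le M\rho\|u\|_v^*\quad(v\notin D_\omega).\tag{8}$$

For $v\in D_\omega$ we use $\|R_\omega\|_v^*\le\|R_\omega\|\le2M\rho^2$. The events that meet $p$ have total rate at most $2|p|$, and so

$$\sum_\omega c_\omega\|R_\omega\|\le2M\rho\sum_p|p||U_p|W,\qquad\sum_\omega c_\omega\|R_\omega\|_v^*\le2M\rho\sum_p|p||U_p|W_v^*+4M\rho^2.\tag{9}$$

We turn to the linear part of (7). For a function $g\ge0$ of patterns, extended linearly, let $\mathcal Lg(p)=\sum_\omega c_\omega[g(T_\omega e_p)-g(p)]$. Since $T_\omega$ has nonnegative entries, the linear part contributes at most $\sum_p|U_p|\mathcal Lg$ to the right time derivative of $\sum_p|U_p|g$.

Set $(\alpha_x,\beta_x)=(1,1)$, $(1/\zeta,\zeta)$ or $(0,2\zeta)$ according as $x$ is uncovered, a follower or a head. A speciation at $x$ multiplies $W$ by $\alpha_x$, and a copy $x\leftarrow y$ multiplies it by $\alpha_x\beta_y$. Because $\alpha_x\le1\le\beta_y$, we have $\alpha_x\beta_y-1\le(\alpha_x-1)+(\beta_y-1)$. With $d_x=1-q(x,x)$, Eq. (1) gives

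$$\frac{\mathcal LW}{W}\le\sum_x\big[(\nu+bd_x)(\alpha_x-1)+bd_x(\beta_x-1)\big]\le\Gamma:=\sum_x\big[\alpha_x-1+b(\beta_x-1)\big].\tag{10}$$

The last step uses $\alpha_x+\beta_x\ge2$. The same calculation yields

$$\begin{aligned}\mathcal LW_v^\bullet&\le\Gamma W_v^\bullet+b\zeta\sum_yq(v,y)(W_y^\bullet-W_v^\bullet),\\ \mathcal LW_v^\circ&\le[\Gamma-\nu+2(\zeta-1)]W_v^\circ+b\zeta\sum_yq(v,y)(W_y^\circ-W_v^\circ)+W_v^\bullet+\sum_yq(v,y)W_y^\bullet.\end{aligned}\tag{11}$$

For the first line, suppose that $v$ is a head. Only one outcome of a copy from $v$ keeps it so. Thus $\beta_v$ is replaced by $\zeta$, which lowers the middle sum in (10) by $b\zeta d_v$. If $v$ is not a head, it becomes one only by copying a head, with a weight factor at most $\zeta$.

For the second line, when $v$ is a follower we count every event with target $v$ as a loss. This replaces $\alpha_v$ by 0 and lowers the middle sum by $(\nu+bd_v)/\zeta$. We then add the outcomes in which $v$ ends up as a follower by copying a covered site or by handing over its head. Each has a factor at most $\zeta$. It remains to use $b\zeta\le1$ and

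$$b\zeta d_v-(\nu+bd_v)/\zeta\le b\zeta-1/\zeta\le-\nu+2(\zeta-1).$$

The weights are now made to follow the decay of the families. Choose $r_1\in(r,1/b)$ and define

$$\eta=r_1/r,\qquad\delta=1/r_1-b,\qquad J=2(r_1-1)/\delta,\qquad M_1=3+5e^{2J}/\nu,$$

$$\mu(0)=\eta e^{2J+1}|z-1|e^{-\nu t},\qquad\rho_0=\Lambda\mu(0),\qquad\gamma=2MM_1\rho_0 .$$

By (4), $\rho_0(1+t)\le\eta e^{2J+1}c_0$. We fix $c_0$ so small that

$$\gamma(1+t)\le\delta(r_1-1),\qquad4MM_1^2\rho_0(1+t)\le1,\qquad M_1\rho_0\le\min(1,\eta-1).$$

For $0\le s\le t$, let

$$\zeta(s)=1+\frac\gamma\delta+\Big(r_1-1-\frac\gamma\delta\Big)e^{-\delta(t-s)},\qquad\frac{\dot\mu}{\mu}=\nu-2b(\zeta-1)-\gamma.\tag{12}$$

Then $1<\zeta\le\zeta(t)=r_1$ and $\dot\zeta=\delta(\zeta-1)-\gamma\ge0$. Also $\int_0^t(\zeta-1)\,ds\le J$ and $\gamma t\le1$, whence $\mu(t)\ge\eta|z-1|$. A follower contributes $-(\zeta-1)(1/\zeta-b)\le-\delta(\zeta-1)$ to $\Gamma$, and a head contributes $-\nu+2b(\zeta-1)$. Consequently

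$$\partial_sW+\Gamma W\le-\gamma|p|W.\tag{13}$$

As long as $\rho\le M_1\rho_0$, this damping cancels the terms proportional to $|p|$ in (9). At a site where $\|U\|_v^*$ is maximal, the differences in (11) give a nonpositive contribution. The right derivatives therefore satisfy

$$\frac{d}{ds}\|U\|\le0,\qquad\dot\rho^\bullet\le4M\rho^2,\qquad\dot\rho^\circ\le[2(\zeta-1)-\nu]\rho^\circ+2\rho^\bullet+4M\rho^2.\tag{14}$$

Initially $\|U\|\le n_0\rho_0$, $\rho^\bullet\le\rho_0$ and $\rho^\circ=0$. Since $4M\rho^2\le\rho_0/(1+t)$, integration gives $\rho^\bullet\le2\rho_0$ and then $\rho^\circ\le5e^{2J}\rho_0/\nu$. Thus $\rho\le(M_1-1)\rho_0$. By continuity, $\rho$ never reaches $M_1\rho_0$, and these bounds hold up to $s=t$.

It remains to extract $Z$. Let $\mathcal E$ be the linear functional with $\mathcal E(e_p)=\prod_{B\in p}(z^{|B|}-1)/|B|$. By (6), $Z=\mathcal E(F(t))$. Since $F=\prod_p(1+U_pe_p)$, $Z$ is the sum of $\prod_iw(S_i)$ over all collections of disjoint nonempty sets $S_i\subseteq V$. Here $w(S)$ is the sum of $U_p(t)\mathcal E(e_p)$ over the patterns covering exactly $S$. From $|z^j-1|\le j|z-1|r^{j-1}$ we get $|\mathcal E(e_p)|\eta^{|p|}\le W(p)$ at time $t$. Therefore

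$$\sum_{S\ni v}|w(S)|\eta^{|S|}\le\eta-1,\qquad\sum_S|w(S)|\eta^{|S|}\le n_0\rho_0.\tag{15}$$

The first inequality is the criterion of [12], whose short proof we recall. Let $Z_{V'}$ be the same sum restricted to subsets of $V'\subseteq V$. For $v\in V'$ we have $Z_{V'}=Z_{V'\setminus v}+\sum_{v\in S\subseteq V'}w(S)Z_{V'\setminus S}$. Induction on $|V'|$ shows that $Z_{V'}\ne0$ and

$$\Big|\frac{Z_{V'}}{Z_{V'\setminus v}}-1\Big|\le\sum_{v\in S\subseteq V'}|w(S)|\eta^{|S|-1}\le1-\frac1\eta,$$

since the earlier steps bound $|Z_{V'\setminus S}/Z_{V'\setminus v}|$ by $\eta^{|S|-1}$. Now remove the sites one at a time and use $|\log(1+x)|\le\eta|x|$ for $|x|\le1-1/\eta$. Each $S$ is counted once, so $|\log Z|\le n_0\rho_0$. This proves (5), with $C_0=\eta e^{2J+1}$.

We can now expand in the number of families. Set all $\lambda_a=\lambda$ and write $\log Z=\sum_{j\ge1}\lambda^jK_j(z)$. The polynomial $K_j$ involves the joint law of at most $j$ families. For example,

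$$K_1=\sum_a\langle f_a\rangle,\qquad K_2=\tfrac12\sum_{a\ne a'}\langle f_af_{a'}\rangle-\tfrac12K_1^2 .$$

Cauchy's estimate on the circle $|\lambda|=c_0/(\varepsilon|z-1|)$ gives, for $|z|\le r$,

$$|K_j(z)|\le C_0m|z-1|\Big(\frac{\varepsilon|z-1|}{c_0}\Big)^{j-1},\qquad\text{and}\qquad G(z)=\exp\sum_{j\ge1}K_j(z)\ \text{ if }\ \varepsilon|z-1|<c_0.\tag{16}$$

The series thus converges near $z=1$ at *all* times. Once $\varepsilon(1+r)<c_0$, it converges on the whole disc $|z|\le r$, which is then free of zeros of $G$. From here on we take $r=1+\nu/2$. The letters $c,C$ denote positive constants depending only on $\nu$, which may change from line to line, and $C_k$ may also depend on $k$.

Our first use of (5) is to reconstruct the distribution of fluctuations at any time, by the classical passage from a zero-free region to a local limit theorem [13,14]. Put $\sigma_0^2=m(1-e^{-\nu t})$. The cumulants $\kappa_l$ of $n$ satisfy

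$$|\kappa_l|\le l!\,C^l\sigma_0^2\qquad(l\ge2).\tag{17}$$

Indeed $\varepsilon\le1/\nu$, so (4) holds with $\Lambda=2$ and $z=e^{i\theta}$ for all complex $|\theta|\le c$. There $|\log G|\le Cm$, and Cauchy's estimate proves (17) for $t\ge1$.

For $t\le1$, write $G_A$ to display the initial set. With the other parameters equal to 1, the function $Z=G_{A\setminus a}+\lambda_a(G_A-G_{A\setminus a})$ has no zero for $|\lambda_a|\le2$. Hence $|G_A/G_{A\setminus a}-1|<1/2$, and $|G_{A'}/G_A-1|\le1$ whenever $A'$ and $A$ differ by one site. The backward equation, whose total jump rate is at most $2n_0$, gives $|\partial_t\log G|\le2n_0$. Thus $|\log G-in_0\theta|\le2n_0t\le C\sigma_0^2$, and (17) follows again.

We also need $G$ to be small on the rest of the unit circle. For $t\ge1$, Eq. (2) shows that a family has between 1 and $4/\nu$ members at time $t-1$ with probability at least $\nu e^{-\nu t}/8$. With conditional probability at least $c$, no copy involves it during the last unit of time and exactly one member escapes speciation. So it is a singleton at time $t$ with probability at least $ce^{-\nu t}$. For real $|\theta|\le\pi$ this gives $\operatorname{Re}K_1(e^{i\theta})\le-cm\theta^2$.

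By (16), the other terms add at most $Cm\varepsilon\theta^2$ when $\varepsilon$ is small. There is therefore a time $t_*=t_*(\nu)\ge1$ such that, for $t\ge t_*$, we have $\varepsilon(1+r)\le c_0/2$ and

$$\operatorname{Re}\sum_{j\le k}K_j(e^{i\theta})\le-cm\theta^2\qquad(1\le k\le\infty).\tag{18}$$

For $t\le t_*$, let $I(s)$ count the sites of $A$ that have taken part in no copy up to time $s$. Given the copies, these sites contribute Bernoulli variables of mean $e^{-\nu t}$, independent of each other and of the rest. Hence $|G(e^{i\theta})|\le\langle e^{-hI(t)}\rangle$, with $h=e^{-\nu t}(1-e^{-\nu t})(1-\cos\theta)\le1/2$.

The count $I$ drops by at most 2 at a time, at total rate at most $2I$. Since $e^{2x}-1\le4x$ on $[0,1/2]$, the process $\exp[-he^{-8(t-s)}I(s)]$ is a supermartingale. Thus $|G|\le\exp(-he^{-8t}n_0)$. Together with (18), this proves that at all times

$$|G(e^{i\theta})|\le e^{-c\sigma_0^2\theta^2}\qquad(|\theta|\le\pi).\tag{19}$$

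By (17) and (19), the variance $\sigma^2$ of $n$ lies between $c\sigma_0^2$ and $C\sigma_0^2$. Make the van Kampen substitution $n=m+\sigma\xi$, and define polynomials $H_j$, whose coefficients are bounded by (17), through

$$\exp\Big[\sum_{l\ge3}\frac{\kappa_l}{\sigma^2}\frac{x^{l-2}y^l}{l!}\Big]=\sum_{j\ge0}x^jH_j(y).$$

*For every network, every $A$, every $k\ge1$ and every time at which $\sigma\ge1$,*

$$\sum_{n\in\mathbb Z}\Big|P_n-\frac1\sigma\Pi_k\Big(\frac{n-m}{\sigma}\Big)\Big|\le\frac{C_k}{\sigma^k},\qquad\Pi_k(\xi)=\sum_{j<k}\sigma^{-j}H_j(-\partial_\xi)\frac{e^{-\xi^2/2}}{\sqrt{2\pi}}.\tag{20}$$

This is the van Kampen series in Edgeworth form, written with the exact cumulants. To prove the bound, apply Taylor's formula in $x$ at $x=1/\sigma$. For real $|y|\le c\sigma$, Eq. (17) shows that $\langle e^{iy\xi}\rangle$ differs from $e^{-y^2/2}\sum_{j<k}\sigma^{-j}H_j(iy)$ by at most $C_k\sigma^{-k}(1+|y|^{3k})e^{-y^2/4}$. For $c\sigma\le|y|\le\pi\sigma$ we use (19). Fourier inversion then bounds each summand in (20) by $C_k\sigma^{-k-1}$.

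Use this bound at order $k+1$ and sum over the $O(\sigma^2)$ integers with $|\xi|\le\sigma$. The remaining integers contribute $O(\sigma^{-k})$, because (17) bounds every moment of $\xi$ and $\Pi_{k+1}$ has Gaussian decay. Finally, the extra term in $\Pi_{k+1}$ has total absolute mass $O(\sigma^{-k})$. This proves (20).

For $t\ge1$ the small parameter in (20) is of order $m^{-1/2}$, so the bound says nothing once the population is of order one. Equation (16) has no such limitation. Let $Q_n^{(k)}$ be the coefficient of $z^n$ in $\exp(K_1+\dots+K_k)$. Then $Q^{(1)}$ is a compound Poisson law, and the higher approximants are signed measures of unit mass, of the kind used for sums of independent variables [15].

*For every network, every $A$, all $t\ge t_*$ and all $k\ge1$, with $C$ independent of $k$,*

$$\sum_n|P_n-Q_n^{(k)}|\le m\,(C\varepsilon)^k\min\{1,k/m\}^{(k+1)/2}.\tag{21}$$

For the proof, put $\Sigma(\theta)=\sum_{j\le k}K_j(e^{i\theta})-im\theta$ and $\Delta(\theta)=\sum_{j>k}K_j(e^{i\theta})$. Equation (16) and Cauchy's formula on a circle of radius $c|\theta|$, together with (2) for the term $K_1$, give

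$$|\Delta|+|\theta\Delta'|\le m(C\varepsilon)^k|\theta|^{k+1},\qquad|\Sigma'|+|\Delta'|\le Cm|\theta| .$$

The centred Fourier transform of $P-Q^{(k)}$ is $D=\Delta\int_0^1e^{\Sigma+x\Delta}dx$. With $\ell=\max(1,\sqrt m)$, Eq. (18) implies

$$|D|+\frac{|D'|}{\ell}\le m(C\varepsilon)^k|\theta|^k\Big(|\theta|+\frac{1+m\theta^2}{\ell}\Big)e^{-cm\theta^2}.$$

The Cauchy–Schwarz inequality with weights $1+(n-m)^2/\ell^2$, followed by Parseval's identity, gives

$$\Big(\sum_n|P_n-Q_n^{(k)}|\Big)^2\le C\ell\int_{-\pi}^{\pi}\Big(|D|^2+\frac{|D'|^2}{\ell^2}\Big)d\theta .$$

If $m\ge k$, substitute $y=\ell\theta$ and use $\int|y|^{2k}(1+y^2)^2e^{-cy^2}dy\le(Ck)^{k+1}$. If $m<k$, use $|\theta|\le\pi$ and absorb the powers of $k$ into $C^k$. This proves (21).

Enlarge $t_*$ so that $C\varepsilon\le1/2$ for $t\ge t_*$. Then $Q^{(k)}$ converges geometrically to the exact distribution at *fixed* $N$, whether the population is large, small or almost surely extinct. Moreover $\varepsilon^km^{-(k-1)/2}=n_0^{-(k-1)/2}(1+t)^ke^{-(k+1)\nu t/2}$, so

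$$\sup_{t\ge t_*}\sum_n|P_n-Q_n^{(k)}|\le C_k\,n_0^{-(k-1)/2}.\tag{22}$$

On $1\le t\le t_*$, Eq. (20) is equally accurate, because $\sigma^2\ge cn_0$ there. Any power of $1/n_0$ can thus be reached uniformly over all $t\ge1$ and all networks. In the extinction window, where $m$ is of order one, (21) improves to $O[(\log n_0/n_0)^k]$.

At large times the leading term takes a compact form. Suppose now that $A=V$, or that the network is vertex transitive and $A$ is arbitrary. Trace each site backwards through the copies. The resulting lineages are coalescing random walks [16]. Let $Y_x(t)$ count the sites, $x$ included, whose lineage merges with that of $x$ within time $t$ without first meeting a speciation. This is the size of the patch seen from a tagged site (cf. [17]).

When $A=V$, the site $x$ belongs to a family exactly when its own lineage meets no speciation. That event has probability $e^{-\nu t}$ and is independent of $Y_x(t)$, and on it the family has size $Y_x(t)$. Let $Y(t)$ denote $Y_x(t)$ for a uniformly chosen $x$. Summing over sites gives

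$$K_1=m\Psi_t(z),\qquad\Psi_t(z)=\Big\langle\frac{z^{Y(t)}-1}{Y(t)}\Big\rangle.\tag{23}$$

In the transitive case all families have the same size distribution, so (23) holds for every $A$.

Let $Y$ be the increasing limit of $Y(t)$, and $\Psi$ the limit of $\Psi_t$. Lineages at distinct sites $v,v'$ merge at rate $b[q(v,v')+q(v',v)]$, and until then they move as independent walks with a doubly stochastic kernel. Summed over the starting point of the second lineage, the density of mergers at backward time $s$ is therefore at most $2b$. Including the factor $e^{-\nu s}$ for avoiding speciation, we obtain $\langle Y-Y(t)\rangle\le(2b/\nu)e^{-\nu t}$.

Since $(z^j-1)/j$ has derivative $z^{j-1}$, it follows that $|\Psi_t'-\Psi'|\le Ce^{-\nu t}|z-1|$ and $|\Psi_t-\Psi|\le Ce^{-\nu t}|z-1|^2$ for $|z|\le1$. Also $\operatorname{Re}\Psi(e^{i\theta})\le-c\theta^2$, by letting $t\to\infty$ in (18). The proof of (21) for $k=1$ thus applies with $m\Psi$ in place of $K_1$ and $\Delta=\log G-m\Psi$.

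Set $\chi=\langle1/Y\rangle$ and $\pi_j=\Pr(Y=j)/(j\chi)$. *For $t\ge t_*$,*

$$\sum_n|P_n-Q_n|\le C\varepsilon\min(1,m),\qquad\sum_nQ_nz^n=\exp\Big[\chi m\Big(\sum_j\pi_jz^j-1\Big)\Big].\tag{24}$$

The population behaves as a Poisson number of families, with mean $\chi m$ and independent sizes drawn from $\pi$. Jensen's inequality gives $\chi\ge1/\langle Y\rangle\ge\nu/2$. Hence, for $m\le1$, the law of $n$ conditioned on survival is within $O(\varepsilon+m)$ of $\pi$.

At $z=0$, Eq. (16) is a convergent series for the distribution of the extinction time:

$$\log\Pr(t_{\rm ext}\le t)=\sum_jK_j(0)=-\chi m+O(m\varepsilon).$$

After enlarging $t_*$, the probability differs from $e^{-\chi m}$ by at most $Cm\varepsilon e^{-cm}$, where $m\varepsilon=m^2(1+t)/n_0$ and $\nu t=\log(n_0/m)$. For $t<t_*$ both quantities are at most $e^{-cn_0}$, by monotonicity. *Thus, for $n_0\ge2$,*

$$\sup_{t\ge0}\big|\Pr(t_{\rm ext}\le t)-\exp(-\chi n_0e^{-\nu t})\big|\le C\,\frac{\log n_0}{n_0}.\tag{25}$$

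The complete graph connects these formulas with earlier work. As $N\to\infty$ at fixed $t$, a family becomes a linear birth–death process with rates $b$ and 1. Its generating function solves $\dot z=(1-z)(1-bz)$ [18]. Since $\Psi_t\to\Psi$ uniformly in $N$, the two limits can be exchanged, and

$$\Psi(z)\to\frac{\nu(z-1)}{1-bz},\qquad\chi\to\nu,\qquad\pi_j\to\nu(1-\nu)^{j-1}.\tag{26}$$

The true decay rate of $\pi_j$ is $-\log(1-\nu)$. The rate $2\nu/(2-\nu)$ of [3,4] agrees with it only up to terms of order $\nu^3$.

This case is extremal. On any network, the generator applied to $z^j$, for $0\le z\le1$, equals $z^{j-1}[bE(1-z)^2+\nu j(1-z)]\le jz^{j-1}(1-z)(1-bz)$. So $\langle z^j\rangle$ is at most its birth–death value, and $z=0$ gives $\nu\le\chi\le1$.

The same example shows that the estimates are sharp. If (5) held with $r=1/b$, then $\Psi_t(1/b)$ would be bounded uniformly in $N$ and $t$. By Fatou's lemma this contradicts (26).

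The factor $1+t$ in $\varepsilon$ is also necessary. On the complete graph the sizes of two distinct families obey $d\langle jj'\rangle/dt=-2(\nu+b/N)\langle jj'\rangle$. For $n_0=N$ and $t_*\le t\le N$ this gives

$$K_2''(1)=N(N-1)e^{-2(\nu+b/N)t}-N^2e^{-2\nu t}\le-cm\varepsilon .$$

By (16), $\log G-K_1=K_2''(1)(z-1)^2/2+O(m\varepsilon|z-1|^3)$ near $z=1$. Take $z=e^{i\theta}$, with $\theta$ a small constant times $\min(1,m^{-1/2})$. Then $|e^{K_1}|\ge c$, and

$$\sum_n|P_n-Q_n^{(1)}|\ge|G-e^{K_1}|\ge c\,\varepsilon\min(1,m),$$

which matches (21) for $k=1$.

To summarize, on every doubly stochastic network the van Kampen series is valid to all orders while the variance is large. After a time independent of the network, the expansion in families converges to the exact distribution, all the way to extinction. In the leading large-time law, the geometry enters only through the patch size $Y$. Some balance condition such as (1) is needed: if all sites copy one hub, a single speciation there affects a finite fraction of the population. Our constants are not optimized and deteriorate as $\nu\to0$, so the joint limit of small $\nu$ and large $N$ is not covered. That limit, and models with selection, in which families no longer evolve autonomously, are the natural next problems.

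---

[1] N. G. van Kampen, *Stochastic Processes in Physics and Chemistry* (North-Holland, Amsterdam, 1992).

[2] P. Thomas and R. Grima, Phys. Rev. E **92**, 012120 (2015).

[3] F. Di Patti, S. Azaele, J. R. Banavar, and A. Maritan, Phys. Rev. E **83**, 010102(R) (2011).

[4] C. Cianci, F. Di Patti, and D. Fanelli, EPL **96**, 50011 (2011); arXiv:1104.5570.

[5] A. D. Barbour, K. Hamza, H. Kaspi, and F. C. Klebaner, Adv. Appl. Probab. **47**, 1190 (2015).

[6] D. Hathcock and S. H. Strogatz, Phys. Rev. Lett. **128**, 218301 (2022).

[7] R. Pymar and N. Rivera, arXiv:2112.01478.

[8] A. Deshayes and L. T. Rolla, arXiv:1603.06116.

[9] C. Maes and K. Netočný, J. Phys. A **35**, 3053 (2002).

[10] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983); D. A. Yarotsky, J. Math. Phys. **45**, 2134 (2004).

[11] R. Lyons, R. Pemantle, and Y. Peres, Ann. Probab. **23**, 1125 (1995).

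[12] C. Gruber and H. Kunz, Commun. Math. Phys. **22**, 133 (1971).

[13] V. V. Petrov, *Sums of Independent Random Variables* (Springer, Berlin, 1975).

[14] J. L. Lebowitz, B. Pittel, D. Ruelle, and E. R. Speer, J. Combin. Theory Ser. A **141**, 147 (2016).

[15] A. D. Barbour and V. Čekanavičius, Ann. Probab. **30**, 509 (2002). Such approximations go back to Kornya and to Presman.

[16] T. M. Liggett, *Interacting Particle Systems* (Springer, New York, 1985).

[17] S. Sawyer, J. Appl. Probab. **16**, 482 (1979); A. Sturm and J. M. Swart, arXiv:1110.4777.

[18] D. G. Kendall, Ann. Math. Stat. **19**, 1 (1948).
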